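\documentclass[11pt]{article}
\usepackage{amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbf{E}}

\title{Competitive Paging with Few or No Bookmarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{bookmark} is the name of a page that a paging algorithm remembers although the page is not in its cache of size $k$. The marking algorithm uses no bookmarks and has competitive factor $2H_k-1$. We give a simple randomized algorithm that uses no bookmarks and has factor $\ln k+\ln\ln k+O(\ln\ln\ln k)$. We prove that both of the first two terms are optimal for such algorithms.

The best factor with unrestricted memory is $H_k$. We attain it exactly with $O((\log k\log\log k)^2)$ bookmarks, where the previous bound was $O(k/\log k)$, and we show that $\Omega(\log k)$ bookmarks are necessary.
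\end{abstract}

\section{Introduction}

A paging algorithm serves a sequence of page requests with a cache that holds $k$ pages. A request to an absent page is a \emph{fault}: the page must be fetched, at unit cost, and another page evicted. A randomized on-line algorithm is \emph{$\rho$-competitive} if, on every fixed request sequence, its expected cost is at most $\rho$ times the optimum off-line cost plus a constant independent of the sequence.

Fiat, Karp, Luby, McGeoch, Sleator and Young \cite{fiat} proved that the marking algorithm is $2H_k$-competitive, where $H_k=1+\frac12+\cdots+\frac1k$, and that no factor below $H_k$ is possible. The exact factor of the marking algorithm is $2H_k-1$ \cite{acn}. McGeoch and Sleator \cite{ms} reached $H_k$ with their partitioning algorithm. An algorithm with this factor is called \emph{strongly competitive}.

The saving of a factor of two came at a price. The marking algorithm is \emph{trackless} \cite{bl}, meaning that it forgets a page on evicting it. The partitioning algorithm may remember an unbounded number of evicted pages. The number of these \emph{bookmarks} was reduced to $O(k^2\log k)$ by Achlioptas, Chrobak and Noga \cite{acn}, to $O(k)$ by Bein, Larmore, Noga and Reischuk \cite{blnr}, and to $O(k/\log k)$ by Moruz and Negoescu \cite{mn}. The last paper also shows that its bound is tight for a particular kind of algorithm, those with deterministic ``forgiveness'' steps.

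Chrobak, Koutsoupias and Noga \cite{ckn} asked whether a simple algorithm can beat $2H_k-1$. They showed that no algorithm of the marking type achieves $(2-\epsilon)H_k$. For $k=2$ the best trackless factor is at least $37/24$ \cite{bfl} and at most $(3+\sqrt{13})/4$ \cite{ckn}. For large $k$ we know of no earlier trackless algorithm better than the marking algorithm.

In this paper we remove the factor of two without using any bookmarks. The \emph{aging algorithm} stores one number per cached page, and its competitive factor is
\[
\ln k+\ln\ln k+O(\ln\ln\ln k).
\]
We prove a lower bound of the same form for all trackless algorithms. Forgetting evicted pages therefore costs an additive $(1+o(1))\ln\ln k$. By alternating between aging and partitioning we also obtain a strongly competitive algorithm with $O((\log k\log\log k)^2)$ bookmarks, and our lower bound shows that $\Omega(\log k)$ are needed.

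Section 2 fixes the model. Section 3 analyzes the aging algorithm, and Section 4 constructs the strongly competitive algorithm. Section 5 proves the lower bound, and Section 6 states what remains open.

\section{Bookmarks}

An algorithm \emph{with $b$ bookmarks} has $k$ cache slots and $b$ registers for names of uncached pages. It may put the name of a page in a register when it evicts that page, and it may erase a register at any time. A register is released when its page is fetched. A page is \emph{known} if it is cached or bookmarked.

When a known page is requested, the algorithm is told its slot or register. When any other page is requested, the algorithm learns only that the page is not known. Its remaining memory and its computation are unrestricted. Trackless algorithms are the case $b=0$. The supply of pages is unlimited.

Our algorithms fetch pages only on faults. The lower bound also allows a bookmarked page to be fetched in advance, at unit cost.

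Throughout, $k$ is sufficiently large, $L=\ln k$, and the constants in $O(\cdot)$ are absolute. We write $A$ for Belady's off-line algorithm, which on a fault evicts the page whose next request is latest. It is optimal \cite{belady}. Its cost is denoted $C_A$, and the on-line cost is denoted $C$.

\section{The aging algorithm}

Let $c=1/(L\ln L)$ and $\eta=c/k$. Each cached page $p$ has a \emph{weight} $h_p$, initially $\eta$. Requests are handled as follows.
\begin{description}
\item[Hit:] Set the weight of the requested page to $\eta$.
\item[Fault:] Multiply all weights by the number $\lambda$ that makes their sum $1$. Evict one page, choosing $p$ with probability $h_p$. Give the requested page weight $\eta$.
\end{description}
Call the weights \emph{admissible} if each is at least $\eta$ and their sum is at most $1$. Both rules preserve admissibility, so $\lambda\ge1$ always.

Multiplicative weights have been used for paging by Blum, Burch and Kalai \cite{bbk} and by Bansal, Buchbinder and Naor \cite{bbn}. Those algorithms maintain information about uncached pages, which the aging algorithm discards.

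\begin{theorem}\label{aging}
The aging algorithm is trackless and has competitive factor at most
\[
\ln k+\ln\ln k+2\ln\ln\ln k+O(1).
\]
\end{theorem}

The idea is to list the pages in order of their next requests, as in the eviction-chain arguments of \cite{lv}. An evicted page lies at an essentially uniform quantile of the weight in this list. So the logarithm of the weight behind it is on average about one less than the logarithm of the total, and this difference pays for the fault.

For use in Section 4, we allow any admissible initial weights and any initial cache for $A$. Put
\[
\delta=\frac1{1+\ln(1+1/c)},\qquad \gamma=1-\frac c\delta .
\]
Then $c/\delta=(1+o(1))/L$, so $1\le1/\gamma\le1+2/L$.

Fix a request sequence. At each moment, order all pages by their next requests. The page being served comes first, and pages never requested again come last, in a fixed order. Let $Q$ be the set of pages cached only by $A$, and $B$ the set cached only by the aging algorithm. These sets have equal size. Pages in both caches are \emph{shared}.

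Give each $p\in B$ a \emph{shadow weight} $g_p$. It starts at $h_p$ if $p$ is initially in $B$, and at $\eta$ whenever $p$ joins $B$ later. It is multiplied by $\lambda$ whenever the weights are. Thus $g_p\le h_p$. With $G=\sum_{p\in B}g_p$, define
\[
a(q)=c+\delta G+\sum_{p\text{ shared, after }q}(h_p-\eta),
\qquad
\Phi=\sum_{q\in Q}\ln a(q)+\sum_{p\in B}\ln\frac1{g_p}.
\]
Note that $c\le a(q)\le2$, and hence $\Phi\ge-|B|\ln(1/c)$.

A \emph{departure} occurs when a page $p$ leaves $B$. Its \emph{refund} is
\[
f=\max\{\ln(\delta m),\ \ln(c/g_p)\},
\]
where $m=|B|$ just before the departure.

\begin{lemma}\label{potential}
Run the algorithm until a stopping time $T$, and let $J\le C_A$ be the number of times a page joins $B$. Then
\[
\E\Big[\gamma C+\Phi_T+\sum_{\rm departures}(f-2)\Big]
\le\Phi_0+\E\big[(\ln(1/c)+2)\,C_A+LJ\big].
\]
\end{lemma}

\begin{proof}
Let $A$ serve each request $r$ first. We use the inequality $\ln(1/v)+uv\ge1+\ln u$, valid for $u,v>0$.

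Suppose $A$ faults, and consider its fetch of $r$. If $r\notin B$, then $r$ joins $Q$ and $\Phi$ rises by at most $\ln2$. If $r\in B$, then $r$ departs. It becomes shared but is after no page, so each of the $m$ values $a(q)$ falls by $\delta g_r$. Thus $\Phi$ falls by at least
\[
\ln(1/g_r)+m\delta g_r/2\ge f .
\]
Next $A$ evicts a page. If this page is in $Q$, then $\Phi$ rises by at most $\ln(1/c)$. Otherwise the page joins $B$. This adds a term $\ln(1/\eta)=L+\ln(1/c)$, and it raises each of at most $k$ terms $\ln a(q)$ by at most $\eta/c=1/k$. These changes are covered by the right side of the lemma.

A hit for the aging algorithm does not change $\Phi$, because $r$ is first in the order. Once $r$ has been served it is shared and has weight $\eta$, so moving it to its new place in the order does not change $\Phi$ either.

Suppose finally that the aging algorithm faults, so that $r\in Q$. There are at most $k$ shared pages and $k\eta=c$, so scaling multiplies each $a(q)$ by at most $\lambda$. It multiplies each $g_p$ by exactly $\lambda$. Since $|Q|=|B|$, scaling does not increase $\Phi$.

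After scaling, let $\beta\ge G$ be the total weight of $B$, let $w=1-\beta$ be that of the shared pages, and let $\alpha=a(r)$. Since $r$ is first, $\alpha\ge w+\delta G$, and $a(q)\le\alpha$ for every $q$. Let $p$ be the evicted page.

If $p\in B$, then the terms of $r$ and $p$ disappear, and the other $m-1$ values $a(q)$ fall by $\delta g_p$. Put $v=\delta g_p/\alpha\le1$. Then $\Phi$ falls by at least
\[
\ln(\alpha/g_p)+(m-1)v=\ln\delta+\ln(1/v)+mv-v\ge\ln(\delta m).
\]
The left side is also at least $\ln(c/g_p)$, so $\Phi$ falls by at least $f$.

If $p$ is shared, then it replaces $r$ in $Q$, and no other term increases. Let $R=c+\delta G$, and let $w_p$ be the weight of the shared pages after $p$. The change in $\Phi$ is at most $\ln((R+w_p)/w)$. The intervals $[w_p,w_p+h_p]$ tile $[0,w]$, so the shared pages contribute to the expected change at most
\begin{align*}
\int_0^w\ln\frac{R+x}{w}\,dx
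&=w\ln\Big(1+\frac Rw\Big)+R\ln\Big(1+\frac wR\Big)-w\\
&\le R/\delta-w\ =\ c/\delta+G-w\ \le\ -\gamma+2\beta .
\end{align*}
(The last bound also holds if there are no shared pages.)

A departure occurs with probability $\beta$. Hence the change in $\Phi$, plus $f-2$ in case of a departure, has conditional expectation at most $-\gamma$ at each fault. Summing over the requests up to $T$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aging}]
There are at most $k+C_A$ departures, and each has $f\ge\ln\delta$. By Lemma \ref{potential} the competitive factor is at most
\[
\big(L+\ln(1/c)+\ln(1/\delta)+4\big)/\gamma .
\]
Here $\ln(1/c)=\ln L+\ln\ln L$, $\ln(1/\delta)=\ln\ln L+o(1)$, and $1/\gamma\le1+2/L$.
\end{proof}

\section{A strongly competitive algorithm}

\begin{theorem}\label{strong}
For all sufficiently large $k$ there is an $H_k$-competitive algorithm with $O((\log k\log\log k)^2)$ bookmarks.
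\end{theorem}

The proof of Theorem \ref{aging} ignored the fact that refunds are large when $B$ is large. Because of this fact, aging beats $H_k$ when $A$ faults often. When $A$ faults seldom, partitioning needs few bookmarks. We alternate between the two, and show that a run of the partitioning algorithm that fills all the bookmarks has saved enough to pay for switching to aging and back. Set
\[
\kappa=\ln(1/c)+5,\qquad \mu=\frac{e^7}{c\delta},\qquad s=\lceil24\mu\rceil,\qquad b=\lceil6sL\rceil .
\]
Then $\kappa+2=\ln(\delta\mu)$ and $b=O(L^2\ln^2L)$. The algorithm starts in partitioning mode.

\paragraph{Partitioning mode.}
This is a version of the algorithm of \cite{ms}, described with random orders in the spirit of \cite{bmn}. The state is a chain $S_1\subseteq\cdots\subseteq S_m\subseteq U$ with $|U|=k+m$ and
\[
e_j:=|S_j|-j+1\ge2 \qquad (1\le j\le m).
\]
Each $S_j$ receives an independent uniformly random linear order when it is created. The \emph{hole} $z_j$ is the first element of $S_j\setminus\{z_1,\ldots,z_{j-1}\}$ in that order. The holes are bookmarked, and the rest of $U$ is cached. On entry to the mode, $m=0$ and $U$ is the current cache. A request $r$ is handled as follows.
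\begin{itemize}
\item If $r\notin U$, create $S_{m+1}=U$ and then add $r$ to $U$. The new hole is evicted.
\item If $r\in U$, delete $r$ from every $S_j$ and recompute the holes. If now $|S_j|=j$ for some $j$, take the largest such $j$. The pages of $S_j$ are then exactly the first $j$ holes. Delete them from $U$ and from the later sets, discard $S_1,\ldots,S_j$, and renumber.
\end{itemize}
The mode ends when $m$ reaches $b$.

When $r$ is deleted, induction on $j$ shows that $r$ together with the first $j$ new holes consists of the first $j$ old holes and one more page. So the cache changes only if $r$ was a hole, and then by a single eviction.

\paragraph{Aging mode.}
On entry, list the cached pages so that those in each $S_j$ form an initial segment. Give the $i$th page weight $\max\{\eta,1/(2iH_k)\}$. These weights are admissible. Now run the aging algorithm.

Divide the requests into \emph{laps}: a lap ends as soon as every cached page has been requested during it. Group the laps in consecutive pairs, called \emph{windows}. At the start of a window erase all bookmarks, and thereafter bookmark every evicted page. If more than $s$ bookmarks are needed at once, the window \emph{fails}, and bookmarking stops for the rest of it. When a window ends without failing, return to partitioning mode.

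\medskip
We analyze the modes in turn. Costs refer to a single run of a mode, and expectations are conditional on the history before that run.

In partitioning mode let $P=\sum_{j}(H_{e_j}-1)$, and let $O$ be the set of pages of $U$ not cached by $A$. For the analysis we maintain an assignment of some pages of $O$ to distinct indices, in which a page assigned to $j$ lies in $S_j$. Let $d$ be the number of unassigned pages of $O$. Its initial value $d_0$ is the size of $B$ on entry.

\begin{lemma}\label{partition}
The assignment can be maintained so that, at the end of a run of partitioning mode,
\[
\E C+P+H_kd\le H_k(C_A+d_0).
\]
\end{lemma}

\begin{proof}
The sets depend only on the requests and the cache at entry, and not on the random orders. A request $r\in U$ is therefore a fault with probability at most $\sum_{j:r\in S_j}1/e_j$. This is the decrease in $P$ when $r$ is deleted. Discarding sets does not increase $P$. A request outside $U$ costs $1$ and creates a set with $e_j=k$. If there are $N$ such requests, then $\E C+P\le H_kN$.

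Again let $A$ serve each request first. A fault of $A$ increases $d$ by at most one. If $r\notin U$, then $A$ holds at most $k-1$ pages of $U$, so $|O|\ge m+1$. We assign an unassigned page to the new index, which decreases $d$. If $r\in U$, then $r\notin O$, so deleting $r$ does no harm. When $S_1,\ldots,S_j$ are discarded, the pages assigned to them leave $U$. Hence $N+d\le d_0+C_A$.
\end{proof}

\begin{lemma}\label{window}
At the end of a window that does not fail, $|B|\le2s$.
\end{lemma}

\begin{proof}
Let $V$ be the set of pages cached on-line at some time in the window, so that $|V|\le k+s$. Suppose that $A$ ends the window holding $x>0$ pages outside $V$. They were not requested in the window, so $A$ held them throughout. By Belady's rule, no page that $A$ evicts in the window is requested again in the window.

At the end of the first lap, the on-line cache holds $k$ pages requested in that lap, and $A$ has evicted at least $x$ of them. These are not requested in the second lap, so they are not in the final on-line cache. Thus $x\le s$. At the end, $Q$ consists of these $x$ pages of $A$ and at most $s$ pages of $V$.
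\end{proof}

\begin{lemma}\label{agingmode}
Consider a run of aging mode. Let $P$ and $d$ be the final values from the preceding run of partitioning mode, and let $B_T$ be the final set $B$. Then
\[
\E C\le P+H_kd-b/2+s+\E\big[H_kC_A+4\kappa|B_T|\big].
\]
\end{lemma}

\begin{proof}
Call $\max\{0,\ln(\delta\mu)-f\}$ the \emph{shortfall} of a departure, and let $Z$ be the sum of all shortfalls. There are $|B_0|+J-|B_T|$ departures, so
\[
\sum(f-2)\ge\kappa(|B_0|+J-|B_T|)-Z.
\]
Substitute this in Lemma \ref{potential}, and use $\Phi_T\ge-\kappa|B_T|$, $J\le C_A$ and $\kappa\le L$. We get
\begin{equation}\label{main}
\gamma\,\E C\le(\Phi_0-\kappa|B_0|)+\E\big[(L-3)C_A+Z+2\kappa|B_T|\big].
\end{equation}
Note that $(L-3)/\gamma\le H_k-1$ and $1/\gamma\le2$. It remains to bound the first term and $Z$.

\emph{The first term.} It is at most $\sum_{p\in B_0}(\ln(2/h_p)-\kappa)$, and $B_0\subseteq O$. An unassigned page contributes at most $\ln(2/\eta)-\kappa\le L-4\le\gamma H_k$.

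The set $S_j$ contains at least $j$ holes. So a page of $B_0$ assigned to $j$ has position $i\le\min\{k,e_j\}$ in the list. Since $4cH_k\le1$, its contribution, divided by $\gamma$, is at most
\[
(\ln(4iH_k)-\kappa)/\gamma\le(\ln i-5)/\gamma\le\ln i-3\le H_{e_j}-3/2 .
\]
For each of the remaining indices, $H_{e_j}-3/2\ge0$. There are $b$ indices in all, so
\begin{equation}\label{entry}
(\Phi_0-\kappa|B_0|)/\gamma\le P-b/2+H_kd .
\end{equation}

\emph{The shortfalls.} Define the \emph{clock} to be the sum of $\ln\lambda$ over the faults so far. At every scaling in a lap, some cached page has not been requested since the lap began. Its weight was at least $\eta$ then and is at most $1$ now. So a lap advances the clock by at most $\ln(1/\eta)<3L/2$. The clock values of a window are therefore covered by six half-open intervals of length $L/2$.

Consider the departures with positive shortfall in one such interval. Each has $g_p>c/(\delta\mu)=c^2e^{-7}>\eta\sqrt k$. Hence its page either has been in $B$ from the start or joined $B$ more than $L/2$ clock units earlier. All these pages are thus in $B$ just before the first of these departures. The $i$th departure from the last has $|B|\ge i$, so its shortfall is at most $\max\{0,\ln(\mu/i)\}$. The sum of these bounds is at most $\int_0^\mu\ln(\mu/x)\,dx=\mu$. If $n$ windows are begun, it follows that $Z\le6\mu n$.

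Windows $2,\ldots,n-1$ all fail. In each of them more than $k+s$ distinct pages are cached on-line, and all of these are requested in that window or the preceding one. So $A$ pays more than $s$ in those two windows. Thus $C_A\ge(n-2)s/2\ge12\mu(n-2)$, and
\[
Z/\gamma\le12\mu n\le C_A+s.
\]
Together with (\ref{main}) and (\ref{entry}), this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
The algorithm never uses more than $b$ bookmarks. A \emph{cycle} is a run of partitioning mode and the following run of aging mode. If a cycle is completed, the next one starts with $d_0'=|B_T|$, which is at most $2s$ by Lemma \ref{window}. In that case
\[
s+4\kappa|B_T|+H_kd_0'\le3sL\le b/2 .
\]
If the request sequence ends during the cycle, put $d_0'=0$ and use $|B_T|\le k$. By Lemmas \ref{partition} and \ref{agingmode}, conditionally on the history before the cycle,
\[
\E\big[C-H_kC_A+H_k(d_0'-d_0)\big]\le4\kappa k\cdot\Pr[\text{the sequence ends in this cycle}].
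\]
Sum over the cycles. The terms in $d_0$ telescope, and the right sides total at most $4\kappa k$.
\end{proof}

\section{A lower bound}

\begin{theorem}\label{lower}
There is an absolute constant $K$ with the following property. If
\[
y:=\ln\frac{\ln k}{b+1}\ge K,
\]
then every algorithm with $b$ bookmarks has competitive factor at least $H_k+y-8\ln y-K$.
\end{theorem}

As in \cite{fiat}, the adversary computes probabilities by simulating the algorithm, but never sees its coins. It first forces the algorithm to lose track of many evicted pages. A fault on a new page then looks like a fault on one of those. An algorithm that guards against this possibility pays for false alarms, and one that does not guard reacts too late. The dichotomy is modeled on the randomized ski-rental argument \cite{kmmo}.

We take $y$ large and set
\[
D=y-8\ln y,\qquad \epsilon=y^6e^{-y},\qquad m_0=\lceil(b+1)y^2\rceil,\qquad M=\lceil(b+1)y^3\rceil .
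\]
Note that $\epsilon e^D=y^{-2}$ and $M\le L$.

The request sequence consists of \emph{rounds}, each starting with $k$ \emph{live} pages. During a round the adversary keeps $k+m$ live pages and $m$ disjoint sets $S_1,\ldots,S_m$ of them. Pages in $S=\bigcup_jS_j$ are \emph{cold}, and the other live pages are \emph{warm}. There are three operations.
\begin{itemize}
\item A \emph{step} requests a uniformly random cold page, which leaves its set and becomes warm. The step has \emph{duration} $1/|S|$ and \emph{base cost} $m/|S|$, both measured before the request.
\item A \emph{sweep} requests every warm page once.
\item A \emph{birth} requests a page never used before, which becomes live and warm.
\end{itemize}
Each birth is followed by the creation of a new set, consisting of $\lfloor k/2\rfloor$ pages that were warm before the birth and have not been requested since. This may be delayed by some steps, during which there are $k+m+1$ live pages.

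A \emph{quiet step} is a step followed by a sweep. At least $m$ live pages are absent from the cache. If $x$ of the absent pages are warm, then a quiet step costs at least $(m-x)/|S|+x$ in expectation, which is at least its base cost. The next lemma provides something better.

\begin{lemma}\label{block}
Fix the requests made so far. Suppose that $m\ge m_0$ and that $\ell=|S|$ satisfies $\ell e^{-D}\ge\sqrt k$. Then the adversary has a random \emph{block} of requests of one of the following kinds.
\begin{enumerate}
\item[(a)] Some steps and then a sweep, with expected cost at least the base cost plus $\epsilon$.
\item[(b)] Some steps with one birth among them, with expected cost at least the expected base cost plus $D-O(1)$.
\end{enumerate}
The block has duration at most $D$ and leaves at least $\ell e^{-D}$ cold pages.
\end{lemma}

\begin{proof}
Let $N=\lfloor\ell(1-e^{-D})\rfloor$ and $\ell_t=\ell-t+1$, so that $\sum_{t\le N}1/\ell_t\le D$. Let $X_t$ be the number of warm pages absent at the start of the block, plus the number of evictions of warm pages during its first $t$ requests. At most $X_t$ warm pages are absent after request $t$.

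Consider first the \emph{plain run}, which consists of $N$ steps. Write $\E_0$ for expectation in this run, and put $x_t=\E_0X_t$. Step $t$ is a fault with probability at least $(m-x_{t-1})/\ell_t$. A sweep after step $r$ would force a further fetch for each absence counted by $X_r$. So (a) is available if, for some $r$ with $0\le r\le N$,
\[
x_r\ge\epsilon+\sum_{t\le r}x_{t-1}/\ell_t .
\]
If there is no such $r$, then induction gives
\begin{equation}\label{small}
x_N\le\epsilon\prod_{t\le N}(1+1/\ell_t)\le\epsilon e^D=y^{-2}.
\end{equation}

In this case we use the \emph{hidden run}, with expectation $\E_1$. Choose $i$ uniformly from $\{1,\ldots,n\}$, where $n=\lceil\ell/2\rceil$. Make $N$ requests, of which the $i$th is a birth and the rest are steps. Before a step $t>i$ there are $\ell_t+1$ cold pages, and at least $m+1-X_{t-1}$ of them are absent. The expected cost therefore exceeds the expected base cost by at least
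\[
\sum_{n<t\le N}\frac1{\ell_t+1}-D\,\E_1\min\{X_N,m+1\}\ \ge\ D-1-8D\,\E_1F,
\]
where $F=\min\{X_N,m/4\}$. It suffices to prove that $\E_1F=O(1/D)$.

Fix all the algorithm's coins for now. Record each request of the block by the name of the page if the page is known, and by $*$ otherwise. Call this record the \emph{view}. It determines the algorithm's actions, the values $X_t$, and the set of known cold pages. Cut off the view at the first time $\tau$ with $X_\tau\ge m/4$, or at $\tau=N$ if there is no such time. The shortened view still determines $F$.

Let $\xi_t$ indicate that symbol $t$ is $*$. Let $a_t$ be $\ell_t$ minus the number of known cold pages before request $t$. The number of unknown cold pages is then $a_t$ in the plain run. In the hidden run it is $a_t$ for $t\le i$ and $a_t+1$ for $t>i$. Since $b\le m/4$, in both runs we have
\[
a_t\ge m-X_{t-1}-b\ge m/2\qquad(t\le\tau).
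\]
In particular, every shortened view possible in the hidden run is possible in the plain run. Given $i$, the ratio of its probabilities in the two runs is $1$ if $i>\tau$, and otherwise is
\begin{equation}\label{ratio}
\xi_i\,\frac{\ell_i}{a_i}\prod_{i<t\le\tau}\Big(1+\frac1{a_t}\Big)^{\xi_t}\frac{\ell_t}{\ell_t+1}.
\end{equation}

Put
\[
Y_t=\sum_{j\le t}\Big(\frac{\xi_j}{a_j}-\frac1{\ell_j}\Big),\qquad Y^*=\max_{0\le t\le\tau}|Y_t| .
\]
The product in (\ref{ratio}) is at most $\exp(Y_\tau-Y_i+1)\le e^{2Y^*+1}$. Also $\ell_i\le2n$ and $\sum_{i\le\tau}\xi_i/a_i\le D+Y^*$. Averaging over $i$, the likelihood ratio of the hidden run to the plain run is at most
\[
1+2(D+Y^*)e^{2Y^*+1}\le7De^{3Y^*}.
\]

In the plain run, $Y$ stopped at $\tau$ is a martingale. Its $t$th increment has absolute value at most $2/m$ and conditional variance at most $2/(m\ell_t)$. Let $\theta=m/(4D)$, so that $\theta\ge D/4$. Since $e^x\le1+x+x^2$ for $|x|\le1$, both processes
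\[
\exp\Big(\pm\theta Y_t-\theta^2\sum_{j\le t}\frac2{m\ell_j}\Big),
\]
stopped at $\tau$, are supermartingales. The subtracted term is at most $\theta/2$. The maximal inequality gives $\Pr_0[Y^*>u]\le2e^{-\theta(u-1/2)}$, and hence $\E_0[e^{3Y^*};\,Y^*>1]=O(e^{-\theta/2})$. As $F\le m/4=D\theta$, we obtain
\[
\E_1F\le7e^3D\,\E_0F+O(D^2\theta e^{-\theta/2}).
\]
Now average over the coins. The first term is $O(1/D)$ by (\ref{small}), and the second is $O(1/D)$ because $\theta\ge D/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
A round begins with a birth and the creation of $S_1$. It continues with one \emph{stage} for each $m=1,\ldots,M-1$, as follows.
\begin{enumerate}
\item Make quiet steps until $|S|=\lfloor k/2\rfloor$.
\item If $m\ge m_0$, apply Lemma \ref{block} repeatedly. Stop after a block of kind (b), or after $\lceil D/\epsilon\rceil$ blocks of kind (a).
\item If the stage has had no birth, make one. Then create $S_{m+1}$.
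\end{enumerate}
In a block of kind (b), the pages that were warm at its start are not requested. So there are always enough pages for $S_{m+1}$.

The total duration of the stages is at most $M(1+D\lceil D/\epsilon\rceil)\le L/4$. The blocks of a stage shrink $S$ by a factor of at most $e^{D\lceil D/\epsilon\rceil}\le k^{1/4}$, so Lemma \ref{block} is always applicable. In each stage with $m\ge m_0$, the surpluses over base cost that the lemma guarantees add up to at least $D-O(1)$.

If some $S_j$ is empty after the last stage, the round is \emph{void}, and the next round starts with any $k$ of the live pages. Otherwise the adversary makes quiet steps until no set remains, under the following rule: whenever a set has just one page, the set is discarded and that page ceases to be live. This leaves $k$ live pages for the next round.

Void rounds are rare. Let $\varphi(u)=1/((u+1)\cdots(u+8))$. A step multiplies $\varphi(|S_j|)$, in conditional expectation, by at most $1+8/|S|$. So at the end of the stages its expectation is at most $e^{2L}\varphi(\lfloor k/2\rfloor)=O(k^{-6})$. Since $\varphi(0)=1/8!$ and $M\le L$, a round is void with probability $O(k^{-5})$.

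We now bound the two costs. The expected decrease of $\sum_jH_{|S_j|}$ in a step is at most the base cost of the step. In a round that is not void, steps take each of the $M$ sets from size $\lfloor k/2\rfloor$ to size $1$, which is a decrease of at least $H_k-2$ per set. The expected on-line cost of a round is therefore at least
\[
M(H_k-2)+(M-m_0)(D-O(1))-O(1)\ \ge\ M(H_k+D-O(1)).
\]

An off-line algorithm can start the round with the $k$ live pages. At the $j$th birth it evicts the page that will be the last member of $S_j$. That page is never requested again, so the round costs $M$. A void round has $O(k^3)$ requests, so the expected off-line cost of a round is $M+O(k^{-2})$.

The random sequence is independent of the algorithm's coins, and the number of rounds is arbitrary. Hence the competitive factor is at least $H_k+D-O(1)$.
\end{proof}

Combining this with Theorems \ref{aging} and \ref{strong} gives the following.

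\begin{corollary}
The optimal competitive factor of trackless algorithms is
\[
\ln k+\ln\ln k\pm O(\ln\ln\ln k).
\]
The least number of bookmarks with which the factor $H_k$ can be attained is $\Omega(\log k)$ and $O((\log k\log\log k)^2)$.
\end{corollary}

\section{Extensions}

Theorem \ref{lower} shows that a few bookmarks do not help much. With $(\log k)^{o(1)}$ of them, the optimal factor is still $\ln k+(1+o(1))\ln\ln k$. Even a factor of $H_k+O(1)$ requires $\Omega(\log k)$ bookmarks.

We have not determined the exact order of the number of bookmarks needed for strong competitiveness. The second logarithm in Theorem \ref{strong} comes from the return to partitioning mode, where each of the $O(s)$ pages on which the two caches differ is charged $H_k$. It is also open whether Theorem \ref{lower} is tight for $b=(\log k)^\alpha$ with $0<\alpha<1$, and whether the optimal trackless factor is $\ln k+\ln\ln k+O(1)$.

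\end{document}
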